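\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\rule{2mm}{2mm}\medskip}

\begin{document}
\title[On the sound of a triangular drum]{On the sound of a triangular drum at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an interior point of a triangle $T$ with Dirichlet eigenvalues $\lambda_j$ and orthonormal eigenfunctions $e_j$. We study what can be recovered from the function
$$
N_{T,p}(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(p)|^2 .
$$
We prove that it always determines $T$ among all triangles, and that it determines $p$ up to a symmetry of $T$ with exactly one exception: the pair of points in the $30$--$60$--$90$ triangle found by Dixon, Miah, Safronov, Snyder, Vakaryuk and Wyman. This solves the echolocation problem of Wyman and Xi for all triangular drums. No genericity of $T$ or $p$ is assumed. The proof compares two Weyl functions up to exponentially small terms and isolates the first waves diffracted by the vertices.
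\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^2$ be a bounded domain, let $\lambda_1<\lambda_2\leq\ldots$ be the eigenvalues of the Dirichlet Laplacian in $\Omega$, and let $e_1,e_2,\ldots$ be corresponding orthonormal eigenfunctions. The sound of the drum $\Omega$ struck at a point $p\in\Omega$ is described by the pointwise counting function
\begin{equation}\label{N}
N_{\Omega,p}(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(p)|^2 .
\end{equation}
Two pointed domains $(\Omega,p)$ and $(\Omega',p')$ are called \emph{homophonic} if $N_{\Omega,p}=N_{\Omega',p'}$. They are called \emph{congruent} if an isometry of the plane maps $\Omega$ onto $\Omega'$ and $p$ to $p'$.

Congruent pointed domains are homophonic. The converse is a pointwise version of Kac's question \cite{Kac}, and it fails for certain non-convex polygons constructed by Buser, Conway, Doyle and Semmler \cite{BCDS}. For $\Omega=\Omega'$ the converse is the \emph{echolocation problem} of Wyman and Xi \cite[Question 1.1]{WX}: can one hear where a drum is struck? They obtained a positive answer for discs, for rectangles, and for generic metrics on closed manifolds.

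The first connected counterexample is a triangle. Dixon, Miah, Safronov, Snyder, Vakaryuk and Wyman \cite{DMS} examined the equilateral, the $45$--$45$--$90$ and the $30$--$60$--$90$ triangle, whose eigenfunctions are trigonometric polynomials. For the triangle $T_0$ with vertices $(0,0)$, $(\frac{\sqrt3}{2},0)$, $(\frac{\sqrt3}{2},\frac12)$, which has no symmetries, they proved that
\begin{equation}\label{pair}
N_{T_0,p_0}=N_{T_0,q_0},\qquad p_0=\Big(\frac{7\sqrt3}{16},\frac{3}{16}\Big),\quad q_0=\Big(\frac{5\sqrt3}{16},\frac{3}{16}\Big).
\end{equation}
Fan, Kong and Xi \cite{FKX}, whose coordinates we use, gave a second proof of (\ref{pair}) by means of a hidden symmetry. They also found counterexamples on closed manifolds and for Neumann conditions.

This raises the question of which other triangles contain such points. To our knowledge, the problem has not been decided for any triangle except the three just named. We solve it for all triangles, and we do not require the triangle to be known in advance. Our main result (Theorem \ref{main} below) says that if two pointed triangles $(T,p)$ and $(T',p')$ are homophonic, then one of the following statements holds.
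\begin{itemize}
\item $(T,p)$ and $(T',p')$ are congruent.
\item After a common dilation, they are congruent to $(T_0,p_0)$ and $(T_0,q_0)$, in some order.
\end{itemize}

In particular, the sound at one arbitrary point determines the shape of a triangle. The analogous statement for the full spectrum is due to Durso \cite{Du}, see also Grieser and Maronna \cite{GM}. Their proofs start from the area and the perimeter, which are read off from the heat trace. The heat trace is not available here: the function (\ref{N}) does not record multiplicities, and it omits every eigenvalue whose eigenfunctions vanish at $p$.

The main difficulty is that echoes with even and odd numbers of reflections can cancel each other, as they do in (\ref{pair}). For this reason we use reflected echoes only where the maximum principle excludes cancellation. All other information is taken from the waves diffracted by the vertices whose angles are not of the form $\pi/n$. Diffractive orbits were used earlier in inverse problems for the wave trace, see \cite{Du, HLR}. In our setting the first diffracted waves can be computed exactly on a short time interval. They are analytic there, and the decay of their analytic continuations reveals the angles.

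Section 2 collects the estimates for Green's functions, the classical formula for a wedge, and an identity obtained by unfolding. Section 3 contains the asymptotic formula for the Weyl function (Theorem \ref{expansion}) and its first consequences. Theorem \ref{main} is proved in Section 4, and Section 5 illustrates it by examples.

Triangles and wedges are always open sets, their sides are closed, and wedges have angles less than $\pi$. The parameter $k\geq1$ tends to $+\infty$ in all asymptotic formulas, and the constants $c$ do not depend on $k$. We write $\mathbb{N}_0=\mathbb{N}\cup\{0\}$. Proofs end with \rule{2mm}{2mm}.

\section{Preliminaries}
\subsection{Elements of potential theory in convex domains.}
For a convex domain $\Omega\subseteq\mathbb{R}^2$ let $G_\Omega(x,y)$ be the Dirichlet Green's function of $k^2-\Delta$. With the modified Bessel functions $K_0$ and $I_0$ we have
\begin{equation}\label{free}
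\begin{gathered}
0\leq G_\Omega(x,y)\leq g(|x-y|),\\
g(\rho):=\frac{1}{2\pi}K_0(k\rho)\leq c(1+|\log\rho|)e^{-k\rho},
\end{gathered}
\end{equation}
and $k^{-1}\log g(\rho)\to-\rho$. The function $I_0(k|\cdot-x|)$ is a positive solution of $\Delta h=k^2h$ which equals $1$ at $x$, and
\begin{equation}\label{I0}
c^{-1}(1+s)^{-1/2}e^s\leq I_0(s)\leq e^s,\qquad s\geq0 .
\end{equation}

For $p\in\Omega$ we call
$$
M_{\Omega,p}(k)=\lim_{x\to p}\big[G_\Omega(x,p)-g(|x-p|)\big]
$$
the \emph{Weyl function} of $(\Omega,p)$. If $\Omega$ is bounded, then
$$
M_{\Omega,p}(k)=\int_0^\infty e^{-k^2t}\Big(\int e^{-t\lambda}\,dN_{\Omega,p}(\lambda)-\frac{1}{4\pi t}\Big)dt .
$$
Moreover, $\lambda_1$ is the first jump of $N_{\Omega,p}$, because $e_1$ has no zeros. Hence \emph{homophonic pointed triangles have the same Weyl function and the same first eigenvalue}.

The next two lemmas are versions of Kac's principle of not feeling the boundary \cite{Kac}. In both of them $\Omega_1\subsetneq\Omega_2$ are convex domains and $\Sigma=\partial\Omega_1\cap\Omega_2$.

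\begin{lemma}\label{upper}
Let $y\in\Omega_1$, $\eta>0$, and $m(x,y)=\inf_{z\in\Sigma}(|x-z|+|z-y|)$. Then, uniformly for $x$ in bounded subsets of $\Omega_1$,
$$
0\leq G_{\Omega_2}(x,y)-G_{\Omega_1}(x,y)\leq ce^{-k(m(x,y)-\eta)} .
$$
\end{lemma}
\emph{Proof.} The function $h=G_{\Omega_2}(\cdot,y)-G_{\Omega_1}(\cdot,y)$ solves $\Delta h=k^2h$ in $\Omega_1$. It vanishes on $\partial\Omega_1\setminus\Sigma$ and at infinity, and $0\leq h(z)\leq g(|z-y|)$ on $\Sigma$. Comparison with a multiple of $I_0(k|\cdot-x|)$ gives
$$
0\leq h(x)\leq\sup_{z\in\Sigma}\frac{g(|z-y|)}{I_0(k|z-x|)} .
$$
By (\ref{free}) and (\ref{I0}), the right-hand side is at most $c_\delta e^{-k(1-\delta)m(x,y)}$ for every $\delta\in(0,1)$. \eop

\begin{lemma}\label{distance}
If $p\in\Omega_1$, then
$$
\lim_{k\to\infty}\frac{1}{2k}\log\big(M_{\Omega_2,p}(k)-M_{\Omega_1,p}(k)\big)=-\dist(p,\Sigma).
$$
\end{lemma}
\emph{Proof.} The upper bound is contained in Lemma \ref{upper}. For the lower bound fix $d>\dist(p,\Sigma)$ and a closed disc $Q\subset\Omega_2\setminus\overline{\Omega_1}$, with center $y$, all of whose points are within distance $d$ of $p$. The segments from $p$ to $Q$ fill a compact subset of $\Omega_2$. Hence Lemma \ref{upper} for $\Omega_2\subset\mathbb{R}^2$ shows that $G_{\Omega_2}(\cdot,p)\geq g(d)/2$ on $Q$ for large $k$ (this is trivial if $\Omega_2=\mathbb{R}^2$).

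Extend $G_{\Omega_1}(\cdot,p)$ by zero. Then $h=G_{\Omega_2}(\cdot,p)-G_{\Omega_1}(\cdot,p)$ is a non-negative supersolution of $k^2-\Delta$ in $\Omega_2$. For large $k$ we have $h\geq g(d)/2$ and $G_{\Omega_2}(\cdot,y)\leq1$ on $\partial Q$. The maximum principle in $\Omega_2\setminus Q$ yields $h(p)\geq\frac12g(d)G_{\Omega_2}(p,y)\geq\frac14g(d)^2$. \eop

\begin{corollary}\label{two}
Let $d_1\leq d_2\leq d_3$ be the distances from $p$ to the sides of a triangle $T$. Then $M_{T,p}$ determines $d_1$ and $d_2$.
\end{corollary}
\emph{Proof.} Lemma \ref{distance} for $T\subset\mathbb{R}^2$ gives $d_1$. Let $H\supset T$ be the half-plane bounded by the line through a nearest side. Then $M_{H,p}=-g(2d_1)$, and Lemma \ref{distance} for $T\subset H$ gives $d_2$. \eop

\subsection{Elements of diffraction theory.}
The following relation discards all reflected echoes, together with everything that arrives after the time $L$.

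\begin{definition}
Let $L>0$. For functions $f_1,f_2$ of $k$ we write $f_1\equiv_Lf_2$ if
$$
f_1(k)-f_2(k)=\sum_jc_jg(\ell_j)+O(e^{-k(L+\epsilon)})
$$
for some $\epsilon>0$ and finitely many constants $c_j\in\mathbb{R}$, $\ell_j>0$.
\end{definition}

Clearly, $f_1\equiv_Lf_2$ implies $f_1\equiv_{L'}f_2$ for $L'<L$.

\begin{lemma}\label{unique}
Let $f$ be real analytic and integrable on $(L,\infty)$. If $\int_L^\infty g(\ell)f(\ell)\,d\ell\equiv_L0$, then $f=0$.
\end{lemma}
\emph{Proof.} By assumption, $\int g\,d\mu=O(e^{-kL_1})$ for some $L_1>L$ and a finite signed measure $d\mu=f\,d\ell-\sum c_j\delta_{\ell_j}$. Since $K_0(k\ell)=\int_\ell^\infty e^{-kt}(t^2-\ell^2)^{-1/2}dt$, the function $2\pi\int g\,d\mu$ is the Laplace transform of
$$
w(t)=\int_{(0,t)}(t^2-\ell^2)^{-1/2}d\mu(\ell).
$$
Thus $\int_0^{L_1}e^{k(L_1-t)}w(t)\,dt$ is an entire function of $k$ of exponential type, which is bounded on both axes and tends to zero as $k\to-\infty$. It vanishes by the Phragm\'en--Lindel\"of theorem, so $w=0$ a.e.\ on $(0,L_1)$. Abel's formula
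$$
\pi\mu((0,s))=\int_0^s\frac{2t\,w(t)}{\sqrt{s^2-t^2}}\,dt
$$
shows that $\mu=0$ on $(0,L_1)$. Therefore $f=0$ on $(L,L_1)$, and by analyticity everywhere. \eop

Let $W=\{0<\theta<\alpha\}$ be a wedge in polar coordinates. We call $\nu=\pi/\alpha$ the \emph{exponent} of its vertex. For $x=(r,\theta)$ and $y=(r',\theta')$ in $W$ put
\begin{equation}\label{D}
D(x,y)=\int_0^\infty g\Big(\sqrt{r^2+r'^2+2rr'\cosh s}\Big)\,b(s)\,ds,
\end{equation}
\begin{equation}\label{b}
b(s)=-\frac{4\nu}{\pi}\sum_{n=1}^\infty\sin(n\nu\pi)\sin(n\nu\theta)\sin(n\nu\theta')\,e^{-n\nu s}.
\end{equation}
The function $b$ is a linear combination of four functions of the form $\sin\beta/(\cosh\nu s-\cos\beta)$. So it is bounded, integrable and real analytic on $(0,\infty)$. We have $D(x,y)=D(y,x)$, and $D(x,y)\equiv_L0$ for $L<r+r'$.

The classical formula of Sommerfeld and Carslaw states that $G_W(x,y)-D(x,y)$ is a finite sum of the form $\sum c_jg(\ell_j)$. Consequently, for every $L$,
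\begin{equation}\label{wedge}
G_W(x,y)\equiv_LD(x,y)\quad(x\neq y),\qquad M_{W,x}\equiv_LD(x,x).
\end{equation}
We recall the derivation. The heat kernel of $W$ is (see \cite[Chapter XIV]{CJ})
$$
\frac{1}{\alpha t}e^{-(r^2+r'^2)/4t}\sum_{n=1}^\infty I_{n\nu}\Big(\frac{rr'}{2t}\Big)\sin(n\nu\theta)\sin(n\nu\theta').
$$
Insert Schl\"afli's formula
$$
I_\mu(z)=\frac1\pi\int_0^\pi e^{z\cos\phi}\cos\mu\phi\,d\phi-\frac{\sin\mu\pi}{\pi}\int_0^\infty e^{-z\cosh s-\mu s}ds
$$
and sum in the sense of Abel. In the first integral the series becomes a finite combination of point masses in $\phi$. After the Laplace transform in $t$ these give the terms $c_jg(\ell_j)$, while the second integral gives (\ref{D}).

A vertex of a wedge or of a triangle is called \emph{diffractive} if its exponent is not an integer. In that case the first coefficient in (\ref{b}) is non-zero, because $\nu\theta,\nu\theta'\in(0,\pi)$. Note that \emph{every obtuse vertex is diffractive}.

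\subsection{Unfolding of Green's functions.}
Let $\Omega$ be a triangle or a wedge, let $x\in\Omega$, and let $\iota$ be an isometry of the plane with $\iota(0)=x$. For a unit vector $\omega$ consider the billiard trajectory in $\Omega$ which starts as $s\mapsto\iota(s\omega)$, and denote by $\Phi(s\omega)$ its position at the time $s$. A wedge of angle $\pi/n$ is the quotient of the plane by a dihedral group, so trajectories extend through non-diffractive vertices and depend continuously on $\omega$. At a diffractive vertex we stop the trajectory.

A trajectory $a$ with direction $\omega_a$ which stops at the time $\ell_a$ defines a \emph{cut} $S_a=\{s\omega_a:s\geq\ell_a\}$. We consider $\Phi$ on the complement $\mathcal{U}$ of all cuts.

A trajectory of bounded length has a bounded number of reflections. Indeed, at most $\lceil\pi/\alpha\rceil$ consecutive reflections can occur in the two sides of an angle $\alpha$, and the length of a path meeting all three sides of a triangle is bounded from below. Thus, on any disc, $\Phi$ is pieced together from finitely many isometries. In particular, a disc meets only finitely many cuts, and $\mathcal{U}$ is open.

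Near any point of $\mathcal{U}$ the map $\Phi$ is an isometry, a fold along a line, or a quotient by a dihedral group. Let $\varepsilon=\det d\Phi=\pm1$, and for $y\in\Omega$ put
$$
v_y(z)=\varepsilon(z)\,G_\Omega(\Phi(z),y).
$$
By the reflection principle, $(k^2-\Delta)v_y=\sum\varepsilon(z_j)\delta_{z_j}$ in $\mathcal{U}$, where $z_j$ runs over $\Phi^{-1}(y)$.

Fix $L>0$ and a smooth function $\chi_0$ which is supported in $|z|<L+2$ and equals $1$ for $|z|\leq L+1$. For each cut with $\ell_a\leq L+2$ choose a smooth function $\psi_a$ which equals $1$ near $S_a$. We require that the supports of the $\psi_a$ are disjoint and do not contain $0$. With $g=g(|z|)$ set
$$
\Lambda_a(f)=-\int\chi_0f\,(2\nabla\psi_a\cdot\nabla g+g\Delta\psi_a)\,dz .
$$

\begin{lemma}\label{green}
We have $\varepsilon(0)G_\Omega(x,y)\equiv_L\sum_a\Lambda_a(v_y)$, where $G_\Omega(x,y)$ is to be replaced by $M_{\Omega,x}$ if $y=x$.
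\end{lemma}
\emph{Proof.} The function $\chi=\chi_0(1-\sum\psi_a)$ belongs to $C_0^\infty(\mathcal{U})$ and equals $1$ near $0$. Apply Green's formula to $v_y$ and $\chi\,g(|\cdot-z'|)$ and let $z'\to0$. We find that the left-hand side is equal to
$$
\sum_{z_j\neq0}\varepsilon(z_j)\chi(z_j)g(|z_j|)+\int v_y\,(2\nabla\chi\cdot\nabla g+g\Delta\chi)\,dz .
$$
The sum is finite. By (\ref{free}), the terms which contain derivatives of $\chi_0$ are $O(ke^{-k(L+1)})$. The remaining terms are $\sum_a\Lambda_a(v_y)$. \eop

\section{The first diffracted waves in the Weyl function of a triangle}
Let $(T,p)$ be a pointed triangle. For a vertex $V$ we denote by $W_V\supset T$ the wedge at $V$, by $\nu_V$ its exponent, and by $D_V$ the corresponding function (\ref{D}). We put $r_V=|p-V|$ and
$$
m_V=\min\{|p-z|+|z-V|:\ z\ \mbox{lies on the side opposite to}\ V\}.
$$
Then $m_V>r_V$.

Suppose that $T=ABC$ has diffractive vertices, and that $A$ is one nearest to $p$ among them. Define
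\begin{equation}\label{L}
L=\min\big(\{r_A+m_A\}\cup\{2r_V:\ V\neq A\ \mbox{is diffractive}\}\big)\geq2r_A .
\end{equation}
Let $\mathcal{V}$ be the set of diffractive vertices $V\neq A$ with $2r_V=L$. Put $\sigma=1$ if $L=r_A+m_A$, and $\sigma=0$ otherwise. We write $x^*$ for the mirror image of $x$ in the line $BC$, and $X$ for the point of the side $BC$ at which $m_A$ is attained. It is unique by strict convexity.

\begin{lemma}\label{geometry}
If $\sigma=1$, then $X\neq B,C$, the point $p^*$ lies in $W_A$, and
$$
|p^*-A|=m_A,\qquad|p^*-p|=2\dist(p,BC).
$$
\end{lemma}
\emph{Proof.} Suppose that $X=B$. Differentiating along $BC$ we get $\cos\angle pBC+\cos\angle ABC\leq0$, so $B$ is obtuse and hence diffractive. But then $L=|p-A|+|A-B|+|B-p|>2r_B$ contradicts (\ref{L}). The same applies to $C$. Thus $X$ is a point of specular reflection, that is, $X$ lies on the segment $[A,p^*]$. This gives $p^*\in W_A$ and $|p^*-A|=m_A$.

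Suppose that the perpendicular from $p$ to the line $BC$ misses the side. Then the point of $BC$ nearest to $p$ is an obtuse vertex, say $B$, and $L=|p-A|+|A-X|+|X-p|>2|p-X|\geq2r_B$. This is again impossible. \eop

\begin{theorem}\label{expansion}
With the notation above,
\begin{equation}\label{exp}
M_{T,p}\equiv_LD_A(p,p)-2\sigma D_A(p,p^*)+\sum_{V\in\mathcal{V}}D_V(p,p),
\end{equation}
where the middle term is absent for $\sigma=0$.
\end{theorem}
\emph{Proof.} We apply Lemma \ref{green} to $T$ with $x=y=p$ and $\iota(z)=p+z$. Write $u=G_T(\cdot,p)$ and $v=\varepsilon\,u\circ\Phi$. In Step 1 we select the cuts which contribute, and in Steps 2 and 3 we compare their contributions with those of wedges.

We take $\psi_a$ supported in
$$
E_a=\{s\omega:\ s>\ell_a-\eta,\ |\omega-\omega_a|<\delta\}.
$$
Here $\eta>0$ is small in comparison with finitely many positive numbers which appear below and depend only on $(T,p)$. After that, $\delta>0$ is chosen sufficiently small. Only points with $|z|<L+2$ are considered. A function $f$ is called \emph{small} on a set $E$ if $\int_E|f(z)|e^{-k|z|}dz=O(e^{-k(L+\epsilon)})$ for some $\epsilon>0$. If $f$ is small on $E_a$, then $\Lambda_a(f)\equiv_L0$. By (\ref{free}), the function $v$ is small on any set on which $|z|+|\Phi(z)-p|\geq L+\epsilon$, and the same applies to the other unfolded Green's functions.

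{\bf Step 1.} Let the trajectory $a$ stop at the vertex $V$. For small $\delta$ the trajectories with $|\omega-\omega_a|<\delta$ are within distance $2\eta$ of $V$ at the time $\ell_a-\eta$. Hence
\begin{equation}\label{travel}
|z|\geq\ell_a-3\eta+|\Phi(z)-V|,\qquad z\in E_a\cap\mathcal{U}.
\end{equation}
In particular, $|z|+|\Phi(z)-p|\geq\ell_a+r_V-3\eta$, and so $\Lambda_a(v)\equiv_L0$ if $\ell_a+r_V>L$.

Following $a$ backwards from $V$, we see that either $a$ is the segment $pV$, or $a$ meets the side opposite to $V$ and $\ell_a\geq m_V$. By (\ref{L}), the trajectories with $\ell_a+r_V\leq L$ are therefore the segments $pV$ with $V\in\mathcal{V}\cup\{A\}$ and, if $\sigma=1$, the broken line $pXA$.

{\bf Step 2.} Let $a$ be one of these trajectories. For a segment put $x_a=p$, $\iota_a=\iota$, $\varepsilon_a=1$. For $pXA$ put $x_a=p^*$, $\iota_a(z)=(p+z)^*$, $\varepsilon_a=-1$. Let $\Phi_a$ be the map of Section 2.3 for the wedge $W_V$ and the isometry $\iota_a$. Its only cut is $S_a$. For $y\in W_V$ put $v_{a,y}=(\det d\Phi_a)\,G_{W_V}(\Phi_a(\cdot),y)$. Lemma \ref{green} and (\ref{wedge}) give
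\begin{equation}\label{model}
\Lambda_a(v_{a,y})\equiv_L\varepsilon_aD_V(x_a,y).
\end{equation}

Along each ray in $E_a\setminus S_a$, the maps $\Phi$ and $\Phi_a$ agree from the time $\ell_a-\eta$ until the trajectory next meets the side opposite to $V$, at a point $Y$. Let $E_a'$ and $E_a''$ be the parts of $E_a\setminus S_a$ before and after this moment. If $z\in E_a''$ and $t$ is the time which has passed since $Y$, then
\begin{equation}\label{after}
|z|\geq\ell_a-3\eta+|V-Y|+t .
\end{equation}

Assume that $\ell_a+m_V>L$. By (\ref{after}), both $|z|+|\Phi(z)-p|$ and $|z|+|\Phi_a(z)-p|$ are at least $\ell_a+m_V-3\eta$ on $E_a''$. So $v$ and $v_{a,p}$ are small there. On $E_a'$, Lemma \ref{upper} for $T\subset W_V$ gives
$$
|v(z)-v_{a,p}(z)|\leq ce^{-k(m_V-|\Phi(z)-V|-\eta)},
$$
and this is small by (\ref{travel}). Thus $\Lambda_a(v)\equiv_L\varepsilon_aD_V(x_a,p)$.

The condition $\ell_a+m_V>L$ holds for all trajectories selected in Step 1, except for the segment $pA$ when $\sigma=1$. It remains to show that in this last case
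\begin{equation}\label{last}
\Lambda_a(v)\equiv_LD_A(p,p)-D_A(p,p^*).
\end{equation}

{\bf Step 3.} Let $\sigma=1$ and $a=pA$. In view of (\ref{model}), it suffices to prove that $f=v-v_{a,p}+v_{a,p^*}$ is small on $E_a$. Let $H\supset T$ be the half-plane bounded by the line $BC$, and put
$$
U=G_{W_A}(\cdot,p)-G_{W_A}(\cdot,p^*),\qquad U_0=g(|\cdot-p|)-g(|\cdot-p^*|).
$$
Then $U_0=G_H(\cdot,p)$ in $H$, and $U_0(x^*)=-U_0(x)$.

By Lemma \ref{geometry}, the segment $[X,p^*]$ has a compact neighborhood $K$ such that $K$ and $K^*$ are contained in $W_A$. Let $x\in K\setminus H$, so that $|x-p|\geq|x-p^*|=|x^*-p|$. Lemma \ref{upper} for $W_A\subset\mathbb{R}^2$ estimates $U(x)-U_0(x)$, and the same lemma for $T\subset H$ estimates $u(x^*)-U_0(x^*)$. The segments which join $x$ to $p$ and $p^*$, and $x^*$ to $p$, stay in a compact subset of $W_A$. Hence there is $\epsilon_0>0$ such that
\begin{equation}\label{odd}
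|U(x)+u(x^*)|\leq ce^{-k(|x-p^*|+\epsilon_0)},\qquad x\in K\setminus H .
\end{equation}

On the side $BC$ we have $u=0$ and $|x-p^*|=|x-p|$. We use (\ref{odd}) on $BC\cap K$. On $BC\setminus K$ we use (\ref{free}) and the uniqueness of $X$. Together they give, for some $\epsilon_1>0$,
$$
|U(x)-u(x)|\leq ce^{-k(m_A+\epsilon_1-|x-A|)},\qquad x\in BC .
$$
The function $U-u$ solves $\Delta h=k^2h$ in $T$ and vanishes on the other two sides. Comparison with $I_0(k|x-A|)$ extends the last estimate to all $x\in T$, with $c\sqrt k$ in place of $c$. By (\ref{travel}), $f$ is small on $E_a'$.

We turn to $E_a''$. By compactness there is $\epsilon_2>0$ with the following property: if $Y\in BC$, $y\in\{p,p^*\}$ and
$$
|A-Y|+|Y-x|+|x-y|<m_A+\epsilon_2,
$$
then $x\in K$ for $y=p^*$, and $x\in K^*$ for $y=p$. The three terms of $f$ are small on the set where the three numbers
\begin{equation}\label{three}
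|z|+|\Phi(z)-p|,\qquad|z|+|\Phi_a(z)-p|,\qquad|z|+|\Phi_a(z)-p^*|
\end{equation}
are at least $L+\epsilon_2-3\eta$. Let $z\in E_a''$ be a point at which one of them is below this bound. We look at the two trajectories between $Y$ and the time $|z|$, and apply (\ref{after}).

If it is the first number, then the trajectory in $T$ stays in $K^*$. So it is a segment, and its mirror image, which lies in $K$, is the trajectory in $W_A$. If it is the second or the third number, then the trajectory in $W_A$ stays in $K\cup K^*$. So it is a segment and lies outside $H$. The third number in (\ref{three}) is then at most the second one. Hence this segment lies in $K$, and its mirror image is the trajectory in $T$.

In all cases $x=\Phi_a(z)\in K\setminus H$, $\Phi(z)=x^*$, and the two maps have opposite orientations at $z$. Thus $|f(z)|=|U(x)+u(x^*)|$. Since $|z|+|x-p^*|\geq L-3\eta$ by (\ref{after}), the estimate (\ref{odd}) shows that $f$ is small on the rest of $E_a''$. This proves (\ref{last}). \eop

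\begin{corollary}\label{common}
Let $(T,p)$ and $(T',p')$ be homophonic, and let $T$ have a diffractive vertex. Then $T'$ has one, too. Moreover, nearest diffractive vertices $A$ and $A'$ can be chosen so that $(W_A,p)$ and $(W_{A'},p')$ are congruent.
\end{corollary}
\emph{Proof.} Let $r$ and $r'$ be the distances from $p$ and $p'$ to the nearest diffractive vertices, with $r'=\infty$ if $T'$ has none. Theorem \ref{expansion} implies
\begin{equation}\label{first}
M_{T,p}\equiv_{2r}\sum_VD_V(p,p)=\int_0^\infty g\Big(2r\cosh\frac s2\Big)\,b_T(s)\,ds,
\end{equation}
where $V$ runs over the diffractive vertices with $r_V=r$.

Let $\nu=\pi/\alpha$ be the least exponent of these vertices, and let $j$ be the number of those which have this exponent. The equilateral triangle has no diffractive vertices, so $j\leq2$. If $j=2$, then $T$ is isosceles with base angles $\alpha$, and $p$ lies on its axis. Thus at each of these $j$ vertices the direction to $p$ divides the angle into the same parts $\theta$ and $\alpha-\theta$, where $0<\theta\leq\alpha/2$. By (\ref{b}),
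$$
\lim_{s\to\infty}e^{\nu s}b_T(s)=-\frac{4\nu}{\pi}\sin(\nu\pi)\,j\sin^2(\nu\theta)\neq0 .
$$
Lemma \ref{unique} shows that $M_{T,p}\not\equiv_{2r}0$. On the other hand, $M_{T',p'}\equiv_\ell0$ for all $\ell<2r'$. This follows from (\ref{first}) for $T'$ if $r'<\infty$, and from Lemma \ref{green} if $r'=\infty$. Hence $r'\leq r$, and by symmetry $r'=r$. Now Lemma \ref{unique} gives $b_T=b_{T'}$, so that
$$
\alpha'=\alpha,\qquad j\sin^2(\nu\theta)=j'\sin^2(\nu\theta').
$$
If $j=j'$, then $\theta=\theta'$ and we are done.

Suppose that $j=2$ and $j'=1$. Then $\alpha<\pi/2$ and $\theta<\theta'\leq\alpha/2$. The distance from $p$ to any side of $T$ is an endpoint of the interval
$$
\mathcal{I}=(r\sin\theta,\ r\sin(\alpha-\theta)).
$$
Let $A'$ be the vertex of $T'$ counted by $j'$, and let $B'$ be another vertex. If $\angle p'B'A'\geq\pi/2$, then $B'$ would be obtuse and closer to $p'$ than $A'$, which is impossible. So the perpendiculars from $p'$ meet both sides at $A'$, and the distances to these sides are $r\sin\theta'$ and $r\sin(\alpha-\theta')$. Both lie in $\mathcal{I}$. Consequently the middle distance $d_2'$ lies in $\mathcal{I}$, whereas $d_2$ does not. This contradicts Corollary \ref{two}. \eop

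\section{Homophonic triangles}
\begin{theorem}\label{main}
Two pointed triangles $(T,p)$ and $(T',p')$ are homophonic if and only if they are congruent or, after a common dilation, they are congruent to $(T_0,p_0)$ and $(T_0,q_0)$ in some order.
\end{theorem}

The sufficiency is the identity (\ref{pair}) of \cite{DMS}. For the rest of this section we assume that $(T,p)$ and $(T',p')$ are homophonic. Since $\lambda_1(T)=\lambda_1(T')$, \emph{the triangles $T$ and $T'$ are congruent as soon as they are similar}. By Corollary \ref{common}, there are two possibilities:
\begin{itemize}
\item neither triangle has a diffractive vertex (Section 4.1);
\item both triangles have diffractive vertices (Section 4.2).
\end{itemize}

\subsection{The triangles have no diffractive vertices.}
Each of $T$ and $T'$ is then one of the three triangles studied in \cite{DMS}. The determination of the point in this subsection overlaps with that paper. We give a short direct argument which also compares different shapes.

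\begin{proposition}
Theorem \ref{main} holds for triangles without diffractive vertices.
\end{proposition}
\emph{Proof.} We use the explicit eigenfunctions, see \cite{Ber}. Up to a common factor, the eigenvalues of the equilateral triangle are $m^2+mn+n^2$ with $m,n\geq1$, that is, $3,7,12,\ldots$

The $45$--$45$--$90$ triangle $\{0<y<x<\pi\}$ has the eigenfunctions $\sin mx\sin ny-\sin nx\sin my$, $m>n\geq1$, which have equal norms. Its first eigenvalues $5,10,13,17,20$ are simple. The numbers $a=2\cos x+2\cos y$ and $b=4\cos x\cos y+1$ determine the point, and the symmetry of the triangle acts by $(a,b)\mapsto(-a,b)$. The quotients $e_2/e_1,\ldots,e_5/e_1$ are
\begin{equation}\label{B2}
a,\qquad b,\qquad a^2-b-1,\qquad a(b-1).
\end{equation}

The $30$--$60$--$90$ triangle is the alcove of the compact group $G_2$. Up to a common factor, its eigenvalues are $m^2+3mn+3n^2$ with $m,n\geq1$. The first ones, $7,13,19,21,28,31,37$, are simple. By Weyl's character formula, the corresponding quotients $e_j/e_1$ are the characters of the representations $1,7,14,27,64,77,77'$. The real numbers $a=\chi_7$ and $b=\chi_{14}$ determine the point of the alcove. The decompositions
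$$
\begin{array}{ll}
7\otimes7=1+7+14+27,\quad&7\otimes27=7+14+27+64+77,\\[1mm]
7\otimes14=7+27+64,&14\otimes14=1+14+27+77+77'
\end{array}
$$
give
\begin{equation}\label{G2}
\begin{array}{ll}
\chi_{27}=a^2-a-b-1,&\chi_{77}=a^3-a^2-2ab-a-b,\\[1mm]
\chi_{64}=ab-a^2+b+1,\quad&\chi_{77'}=b^2+b-a^3+2ab+2a .
\end{array}
\end{equation}

In both of the last two triangles, $e_2,e_3,e_4$ have no common zero. Hence $N_{T,p}$ jumps at one of the values $2\lambda_1$, $\frac{13}{5}\lambda_1$, $\frac{17}{5}\lambda_1$ for the $45$--$45$--$90$ triangle, and at one of the values $\frac{13}{7}\lambda_1$, $\frac{19}{7}\lambda_1$, $3\lambda_1$ for the $30$--$60$--$90$ triangle. The first three ratios do not occur for the other two shapes, and the last three do not occur for the equilateral triangle. So $T$ and $T'$ are similar, and we may assume that $T=T'$.

In the equilateral triangle $d_1+d_2+d_3$ is the height. Thus Corollary \ref{two} determines the point up to symmetry.

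In the other two cases the functions (\ref{B2}), respectively $a$, $b$ and (\ref{G2}), have equal absolute values at $p$ and $p'$. In particular, $(a',b')=(\pm a,\pm b)$. A change of signs preserves the absolute value of a polynomial at a point only if its even part or its odd part with respect to this change vanishes there.

Consider the $45$--$45$--$90$ triangle. If $b'=-b\neq0$, then the last two functions in (\ref{B2}) give $a^2=1$ and $a=0$. Hence $b'=b$, so the points are equal or symmetric.

Consider the $30$--$60$--$90$ triangle and let $p\neq p'$. There are three cases.
\begin{enumerate}
\item[(i)] $(a',b')=(a,-b)$ with $b\neq0$. Then $\chi_{27}$ gives $a^2-a-1=0$ and $\chi_{64}$ gives $a^2=1$, which is impossible.
\item[(ii)] $(a',b')=(-a,-b)$ with $ab\neq0$. Then $\chi_{64}$ gives $a^2-1=ab\neq0$, and therefore $\chi_{27}$ gives $b=-a$. Now the even and odd parts of $\chi_{77}$ are $a^2$ and $a^3$, which is impossible.
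\item[(iii)] $(a',b')=(-a,b)$ with $a\neq0$. Then $\chi_{27}$ gives $a^2=b+1$. The even and odd parts of $\chi_{77'}$ are now $a^2b$ and $a^3$. Hence $b=0$ and $a=\pm1$.
\end{enumerate}
Thus there is at most one pair of distinct homophonic points. It must be the pair (\ref{pair}). \eop

\subsection{The triangles have diffractive vertices.}
By Corollary \ref{common} we may move $T'$ so that
$$
p'=p,\qquad T=ABC,\qquad T'=AB'C',
$$
where $A$ is a nearest diffractive vertex of both triangles, and both have the same wedge $W$ at $A$. Let $\nu\notin\mathbb{N}$ be its exponent and let $r=|p-A|$. Lemma \ref{distance} for $T\subset W$ and $T'\subset W$ gives
\begin{equation}\label{third}
\dist(p,BC)=\dist(p,B'C').
\end{equation}

\subsubsection{The shape of the triangle.}
\begin{proposition}\label{shape}
The triangles $T$ and $T'$ are congruent.
\end{proposition}
\emph{Proof.} Assume that they are not similar. Then
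\begin{equation}\label{disjoint}
\{\nu_B,\nu_C\}\cap\{\nu_{B'},\nu_{C'}\}=\emptyset .
\end{equation}
Let $L,\sigma,\mathcal{V},p^*$ and $L',\sigma',\mathcal{V}',p'^*$ be the data of Theorem \ref{expansion} for the two triangles. We may suppose that $L\leq L'$. If $L<L'$, then the last two terms in (\ref{exp}) for $T'$ are $\equiv_L0$, and we replace $\sigma'$ by $0$ and $\mathcal{V}'$ by $\emptyset$. Subtracting the two formulas we obtain
\begin{equation}\label{second}
\sum_{V\in\mathcal{V}}D_V(p,p)-\sum_{V\in\mathcal{V}'}D_V(p,p)\equiv_L2\sigma D_A(p,p^*)-2\sigma'D_A(p,p'^*).
\end{equation}
The left-hand side equals $\int_0^\infty g(L\cosh\frac s2)\,b_0(s)\,ds$. By (\ref{b}), with $w=e^{-s}$,
\begin{equation}\label{b0}
b_0=\sum_{\mu\in\mathcal{F}}\sum_{n=1}^\infty\beta_{\mu,n}w^{n\mu},\qquad\mathcal{F}=\{\nu_V:V\in\mathcal{V}\cup\mathcal{V}'\}.
\end{equation}
Here $\beta_{\mu,1}\neq0$ for all $\mu\in\mathcal{F}$. Indeed, by (\ref{disjoint}), vertices with the same exponent belong to the same triangle, so their first coefficients have the same sign.

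{\bf Case 1: $\sigma=\sigma'=0$.} Then $\mathcal{V}\neq\emptyset$, so the lowest term in (\ref{b0}) is non-zero. This contradicts (\ref{second}) and Lemma \ref{unique}.

{\bf Case 2: $\sigma=\sigma'=1$.} Then $L=L'$. By Lemma \ref{geometry} and (\ref{third}), the points $p^*$ and $p'^*$ have equal distances from $A$ and equal distances from $p$. Hence the lines $BC$ and $B'C'$ coincide or are mirror images in the line $Ap$.

Take polar coordinates $(\rho,\phi)$ at $A$ in which $p$ has the angle $0$. The triangles are neither equal nor mirror images of each other. So, after changing the sign of $\phi$ and interchanging $T$ and $T'$ if necessary, we have
$$
\begin{aligned}
T&=\{-\theta_1<\phi<\theta_2,\ \rho\cos(\phi+\gamma)<h\},\\
T'&=\{-\theta_1<\phi<\theta_2,\ \rho\cos(\phi-\gamma)<h\},
\end{aligned}
$$
where $0<\theta_1<\theta_2$, $0<\gamma<\pi/2$ and $h>0$.

We use polarization, see \cite{BS}. Let $e\geq0$ be the first eigenfunction of $T'$, extended by zero, and put
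$$
e^\sharp(\rho,\phi)=\left\{\begin{array}{ll}\max\{e(\rho,\phi),e(\rho,-\phi)\},&0\leq\phi\leq\pi,\\[1mm]
\min\{e(\rho,\phi),e(\rho,-\phi)\},&-\pi\leq\phi\leq0 .\end{array}\right.
$$
This continuous function belongs to $H^1(\mathbb{R}^2)$ and has the same Rayleigh quotient as $e$. Since $\cos(\phi+\gamma)<\cos(\phi-\gamma)$ for $0<\phi<\pi$, it vanishes outside $T$. It also vanishes on the non-empty open set $(T\setminus\overline{T'})\cap\{\theta_1<\phi<\theta_2\}$, so it is not a first eigenfunction of $T$. Therefore $\lambda_1(T)<\lambda_1(T')$, a contradiction.

{\bf Case 3: $\sigma\neq\sigma'$.} By Lemma \ref{geometry}, the right-hand side of (\ref{second}) is an integral (\ref{D}) with the radii $r$ and $L-r>r$. We denote its variable by $s_1$. Its density has the form $\sum_{n\geq1}a_ne^{-n\nu s_1}$ with bounded $a_n$ and $a_1\neq0$. The arguments of $g$ on the two sides of (\ref{second}) agree if
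$$
\sinh^2\frac s2=\tau\sinh^2\frac{s_1}{2},\qquad\tau=\frac{4r(L-r)}{L^2}\in(0,1).
$$
With $\xi=1-2\tau$ and $R=\sqrt{1-2\xi w+w^2}$ this means that
$$
e^{-s_1}=\frac{4\tau w}{(1-w+R)^2},\qquad\frac{ds_1}{ds}=\frac{1+w}{R}.
$$
The generating function of the Jacobi polynomials \cite[(4.4.5)]{Sz} gives
$$
e^{-\mu s_1}\frac{ds_1}{ds}=(\tau w)^\mu(1+w)\sum_{j=0}^\infty P_j^{(2\mu,0)}(\xi)w^j=(\tau w)^\mu\sum_{j=0}^\infty\kappa_j(\mu)w^j,
$$
where $\kappa_0=1$ and, by \cite[(4.5.4)]{Sz},
$$
\kappa_j(\mu)=\frac{(j+\mu)(1+\xi)}{j}\,P_{j-1}^{(2\mu,1)}(\xi),\qquad j\geq1 .
$$
Thus $\kappa_1\neq0$. Consecutive orthogonal polynomials have no common zeros, so no two consecutive $\kappa_j(\mu)$ vanish. By Lemma \ref{unique},
\begin{equation}\label{series}
\sum_{\mu\in\mathcal{F}}\sum_{n=1}^\infty\beta_{\mu,n}w^{n\mu}=\sum_{n=1}^\infty\sum_{j=0}^\infty a_n\tau^{n\nu}\kappa_j(n\nu)\,w^{n\nu+j}.
\end{equation}
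We compare the powers of $w$ as $w\to0$.

The lowest terms show that $\mathcal{F}\neq\emptyset$ and $\min\mathcal{F}=\nu$. So one of the triangles has two angles $\pi/\nu$, and hence $\nu>2$. The exponents below $2\nu$ which occur on the left are exactly the elements of $\mathcal{F}$ below $2\nu$. Therefore these elements lie in $\nu+\mathbb{N}_0$, and $\nu+1\in\mathcal{F}$.

Choose $j\in\{2,3\}$ with $\kappa_j(\nu)\neq0$. Since $\nu+j<3\nu$ and $\nu\notin\mathbb{N}$, the power $w^{\nu+j}$ arises on the right only from $n=1$. Hence $\nu+j=n\mu$ for some $\mu\in\mathcal{F}$ and $n\in\mathbb{N}$. If $n\geq2$, then $\mu<\nu+1$, so $\mu=\nu$ and $(n-1)\nu=j$. This is impossible for a non-integer $\nu>2$. Thus $\nu$, $\nu+1$ and $\nu+j$ belong to $\mathcal{F}$.

Two of the three corresponding vertices belong to the same triangle. Its angle sum gives
$$
\frac1\nu+\frac1{\nu+i_1}+\frac1{\nu+i_2}=1,\qquad i_1,i_2\in\mathbb{N}_0 .
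$$
So $\nu$ is a root of a monic polynomial with integer coefficients. As it is not an integer, it is irrational. Then, for every $j$, the coefficient of $w^{\nu+j}$ on the right of (\ref{series}) is $a_1\tau^\nu\kappa_j(\nu)$, and infinitely many of these are non-zero. But each of the finitely many progressions $\mu\mathbb{N}$, $\mu\in\mathcal{F}$, contains at most one element of $\nu+\mathbb{N}_0$, since two such elements would make $\mu$ and $\nu$ rational. This contradiction finishes the proof. \eop

\subsubsection{The position of the point.}
\begin{proposition}
The pointed triangles $(T,p)$ and $(T',p)$ are congruent.
\end{proposition}
\emph{Proof.} Take Cartesian coordinates with the origin at $A$ in which the bisector of $W$ is the positive horizontal half-axis. Let $x\mapsto\bar x$ be the reflection in this axis. By Proposition \ref{shape}, $T'$ is either $T$ or its mirror image. There is nothing to prove if $T'=T$ or $p=\bar p$. Otherwise we may assume that $|A-B|<|A-C|$ and that $B$ lies above the axis. The distinct points $p$ and $\bar p$ both belong to $T$, and (\ref{third}) says that $\dist(p,BC)=\dist(\bar p,BC)$.

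Let $x\in T$, and let $y$ be the point of $BC$ nearest to $x$. The angle at $C$ is acute, so $y\neq C$. If $y=B$, then $y$ is higher than $x$, because $B$ is the highest point of the closure of $T$. If $y\neq B$, then $y-x$ is a positive multiple of the outer normal of $BC$, which has a positive vertical component since $|A-B|<|A-C|$. The gradient of $\dist(x,BC)$ is $(x-y)/|x-y|$. Hence this distance decreases strictly when $x$ moves vertically upwards in $T$, and it cannot take the same value at $p$ and $\bar p$. \eop

This completes the proof of Theorem \ref{main}.

\section{Examples}
\subsection{Cancellation of echoes in the $30$--$60$--$90$ triangle.}
In units of $1/16$, the distances to the sides of $T_0$ are $\sqrt3,\ 3,\ 2\sqrt3$ for the point $p_0$, and $\sqrt3,\ 3,\ 3\sqrt3$ for the point $q_0$. By (\ref{pair}), Corollary \ref{two} does not extend to $d_3$. The reason is that the distance from $p_0$ to the vertex of the right angle is also $2\sqrt3$. The echo from the hypotenuse and the doubly reflected echo from the right angle arrive simultaneously and have opposite signs. According to Theorem \ref{main}, this is the only case, up to similarity, in which $d_3$ cannot be heard.

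\subsection{Different corners with the same diffracted wave.}
Let $\alpha=2\pi/5$, so that only odd $n$ contribute to (\ref{b}). For odd $n$ we have $2\sin^2(n\pi/4)=\sin^2(n\pi/2)$. Hence
$$
2D(x,x)=D(y,y),\qquad x=(r,\alpha/4),\quad y=(r,\alpha/2).
$$
Thus the two base vertices of an isosceles triangle can together produce exactly the same diffracted wave as a single vertex seen from its bisector. This is why the proof of Corollary \ref{common} needs the distance $d_2$ in addition to the function $b_T$.

\subsection{Perfect state transfer.}
The Schr\"odinger group of a triangle transfers a point mass from $p$ to $q$ at the time $t$ if $e^{-it\lambda_j}e_j(p)=\zeta e_j(q)$ for all $j$ and some constant $\zeta$ with $|\zeta|=1$. It is shown in \cite{FKX} that this happens for the pair (\ref{pair}). Any such transfer implies $N_{T,p}=N_{T,q}$. By Theorem \ref{main}, the pair (\ref{pair}) is therefore, up to similarity, the only pair of distinct interior points of a scalene triangle with perfect state transfer under Dirichlet conditions.

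\begin{thebibliography}{99}
\bibitem{Ber} P. B\'erard, \emph{Spectres et groupes cristallographiques I: domaines euclidiens}, Invent. Math. \textbf{58} (1980), 179--199.

\bibitem{BS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BCDS} P. Buser, J. Conway, P. Doyle and K.-D. Semmler, \emph{Some planar isospectral domains}, Internat. Math. Res. Notices (1994), no. 9, 391--400.

\bibitem{CJ} H. S. Carslaw and J. C. Jaeger, \emph{Conduction of Heat in Solids}, 2nd ed., Clarendon Press, Oxford, 1959.

\bibitem{DMS} T. Dixon, A. Miah, N. Safronov, S. Snyder, A. Vakaryuk and E. Wyman, \emph{(Not) hearing where certain triangular drums are struck}, arXiv:2607.10556.

\bibitem{Du} C. Durso, \emph{On the inverse spectral problem for polygonal domains}, Ph.D. thesis, MIT, 1988.

\bibitem{FKX} S. Fan, S.-L. Kong and Y. Xi, \emph{Hidden symmetries and echolocation}, arXiv:2611.20007.

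\bibitem{GM} D. Grieser and S. Maronna, \emph{Hearing the shape of a triangle}, Notices Amer. Math. Soc. \textbf{60} (2013), 1440--1447.

\bibitem{HLR} H. Hezari, Z. Lu and J. Rowlett, \emph{The Dirichlet isospectral problem for trapezoids}, J. Math. Phys. \textbf{62} (2021), 051511.

\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no. 4, part II, 1--23.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{WX} E. L. Wyman and Y. Xi, \emph{Can you hear your location on a manifold?}, arXiv:2304.04659.
\end{thebibliography}
\end{document}
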